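\documentclass[a4paper, 12pt]{amsart}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\twr}{twr}
\DeclareMathOperator{\wwz}{wwz}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainAp}{Theorem A$'$}

\title[The lower bound for strong arithmetic regularity]{A short proof of the wowzer-type lower bound for strong arithmetic regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gladkova showed that the strong arithmetic regularity lemma in $\F_p^n$ requires subspaces of wowzer-type codimension. This note gives a short, self-contained proof, with constants that do not depend on $p$. The function used is a variant of those of Green and of Hosseini, Lovett, Moshkovitz, and Shapira. Its analysis reduces to computing one inner product, and the main energy estimate of the original proof is replaced by a dimension count and the Cauchy--Schwarz inequality. A small change to the function then raises the wowzer height from order $\delta^{-1/2}$ to the optimal order $\delta^{-1}$, where $\delta$ is the permitted energy gap.
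\end{abstract}

\maketitle

\section{Introduction}

Szemer\'edi's regularity lemma \cite{Sz} divides any graph into boundedly many parts, with pseudorandom edges between most pairs. Gowers \cite{Go} proved that a tower-type number of parts can be necessary. The strong regularity lemma of Alon, Fischer, Krivelevich, and Szegedy \cite{AFKS} is obtained by iterating Szemer\'edi's, and so comes with a wowzer-type bound. This too is necessary, by results of Conlon and Fox \cite{CF} and of Kalyanasundaram and Shapira \cite{KS}. Our conventions for the two functions are
\[
\twr(0)=1,\quad \twr(k+1)=2^{\twr(k)},\qquad \wwz(1)=2,\quad \wwz(k+1)=\twr(\wwz(k)).
\]

In the arithmetic setting, introduced by Green \cite{Gr}, one studies a function $f:\F_p^n\to[0,1]$ through the partition $\cP(W)$ of $\F_p^n$ into cosets of a subspace $W$. Throughout, $p$ is a prime, $\mathbb{N}$ includes $0$, $e_p(a)=\exp(2\pi\sqrt{-1}\,a/p)$, and $\|g\|^2=\E_x|g(x)|^2$.

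\begin{definition}[Regularity]
Let $A$ be a coset of $W$ and let $\alpha$ be the mean of $f$ on $A$. We call $f$ \emph{$\eta$-uniform on $A$} if $|\E_{x\in A}(f(x)-\alpha)e_p(r^Tx)|\le\eta$ for every $r\in\F_p^n$. We call $\cP(W)$ \emph{$\eta$-regular for $f$} if this fails for at most an $\eta$-proportion of the cosets.
\end{definition}

\begin{definition}[Energy]
Let $f_W(x)$ be the mean of $f$ on $W+x$. The \emph{energy} of $W$ is $\cE(W)=\|f_W\|^2$.
\end{definition}

Green's lemma supplies an $\eta$-regular partition whose codimension is at most a tower of height $O(\eta^{-3})$. He also gave a tower-type lower bound, whose height was improved to $\Omega(\eta^{-1})$ by Hosseini, Lovett, Moshkovitz, and Shapira \cite{HLMS}. Iterating Green's lemma gives the following statement (see \cite{BFL,FTZ}), which we quote only for context.

\begin{theorem}[Strong arithmetic regularity lemma]\label{thm:sarl}
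Let $\delta>0$ and let $\epsilon:\mathbb{N}\to(0,1)$ be non-increasing. Every $f:\F_p^n\to[0,1]$ admits subspaces $W_2\leqslant W_1\leqslant\F_p^n$, with codimensions bounded in terms of $p$, $\delta$ and $\epsilon$, such that
\begin{enumerate}[label=(\roman*)]
\item $\cP(W_2)$ is $\epsilon(\codim W_1)$-regular for $f$;
\item $\cE(W_2)-\cE(W_1)\le\delta$.
\end{enumerate}
\end{theorem}

For any function $\epsilon$, we call $W_2\leqslant W_1$ a \emph{$(\delta,\epsilon)$-strong pair for $f$} if (i) and (ii) hold. The main theorem of Gladkova \cite{Gl} is that strong pairs can be forced to have wowzer-type codimension. We prove it in the following form.

\begin{mainA}[Wowzer-type lower bound]
Let $0<\delta\le1/400$, and let $\epsilon:\mathbb{N}\to(0,1)$ satisfy $\epsilon(d)\le\sqrt\delta/(320(d+1))$. For every prime $p$ and all large $n$, there is a function $f:\F_p^n\to[0,1]$ for which every $(\delta,\epsilon)$-strong pair has
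\[
\codim W_1>\wwz\big(\lfloor\delta^{-1/2}/20\rfloor\big).
\]
\end{mainA}

This implies \cite[Theorem A]{Gl}, which has $80p^2$ in place of $320$ and $10p$ in place of $20$.\footnote{That theorem is stated for $\delta\le1/(20p)$, but the argument of $\wwz$ in it is positive only if $\delta\le1/(100p^2)\le1/400$. If one sets $\wwz(0)=1$, the remaining range is covered by $f(x,y)=\frac12(1_{x=0}+1_{y=0})$ on $\F_p^2$. On every non-zero subspace, $f$ has a non-trivial Fourier coefficient of size at least $1/(2p)$, so $W_2=\{0\}$. By Parseval's identity, $\codim W_1\le1$ would then leave an energy gap of at least $(p-1)/(4p^2)>\delta$.} We also recover the bound for general $\epsilon$ from which it is deduced there (see Theorem \ref{thm:general}). The separate result of \cite{Gl} on quadratic partitions is not considered here.

As in \cite{Gl}, the function $f$ is a weighted sum of layers of the kind introduced in \cite{Gr,HLMS}, and long runs of small weights alternate with large weights, an idea due to Conlon and Fox \cite{CF}. The simplification lies in the analysis. The proof in \cite{Gl} estimates the energy added by each layer, and then bounds from above the energy of an arbitrary subspace of small codimension \cite[Propositions 3.2 and 3.3]{Gl}. The second estimate has to track how the subspace meets all later layers, and its error term has to be outweighed by a run of large weights.

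We need neither estimate. If $W_1$ has small codimension, then it contains a non-zero vector belonging to a single layer of large weight. This vector determines a test function which correlates with $f$, is constant on the cosets of $W_2$, and has mean zero on the cosets of $W_1$. The energy gap follows at once. The same test functions also show that regularity forces $W_2$ to be small.

Since the argument uses just one property of $f$, it is easily strengthened.

\begin{mainAp}[Optimal wowzer height]
If $\delta\le1/4000$, then Theorem A holds with the conclusion $\codim W_1>\wwz(\lfloor\delta^{-1}/4000\rfloor)$.
\end{mainAp}

The usual proof of Theorem \ref{thm:sarl} applies Green's lemma $O(\delta^{-1})$ times, so this height has the right order when $p$ is fixed and $\epsilon(d)=\sqrt\delta/(320(d+1))$. Fox and Pham \cite[Theorem 28]{FP} earlier stated a wowzer bound of linear height for a related problem on popular differences, indicating that it follows by modifications like those in \cite{CF}.

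Sections \ref{sec:construction} and \ref{sec:proof} contain the whole proof of Theorem A, and Section \ref{sec:height} proves Theorem A$'$. The only outside result used is Hoeffding's inequality \cite{Ho}: a sum of $N$ independent $\{0,1\}$-valued random variables falls at least $a>0$ below its mean with probability at most $e^{-2a^2/N}$.

\section{A lower-bound construction from codes}\label{sec:construction}

We begin with a case of the Gilbert--Varshamov bound for linear codes \cite{Va}. It is the dual form of the spanning lemmas \cite[Lemma 10.1]{Gr} and \cite[Claim 2.1]{HLMS}. The code underlying the latter construction is also used by Menezes \cite{Me}, for a different purpose.

\begin{lemma}\label{lem:code}
Let $U$ be a set of size $N\ge1$. There is a vector space $V$ of functions $U\to\F_p$, containing the constants, such that $\dim V\ge N/p^3$ and every non-zero $v\in V$ is non-zero at $N/4$ or more points.
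\end{lemma}

\begin{proof}
Let $B$ be the set of functions that are non-zero at fewer than $N/4$ points. A random function is non-zero at each point independently with probability at least $1/2$, so $|B|\le e^{-N/8}p^N$ by Hoeffding's inequality. Take $V$ maximal among the subspaces that contain the constants and meet $B$ only in $0$. Every function lies in $V+B$, as otherwise it could be adjoined to $V$. Hence $|V|\ge p^N/|B|\ge e^{N/8}\ge p^{N/p^3}$.
\end{proof}

Put $U_0=\{0\}$. For $i\ge1$, let $V_i$ be the space given by Lemma \ref{lem:code} for the set $U_{i-1}$, and put $U_i=V_1\times\dots\times V_i$. Each $V_i$ has dimension at least $1$. For $i\ge4$ we therefore have $\dim V_{i+1}\ge p^{\dim U_i-3}\ge2^{\dim V_i}$, and so
\begin{equation}\label{eq:growth}
\dim V_i\ge\twr(i-4)\qquad(i\ge4).
\end{equation}

Given $s\ge1$ and $n\ge\dim U_s$, identify $\F_p^n$ linearly with $V_1\times\dots\times V_s\times\F_p^{n-\dim U_s}$. Write $x_i$ for the component of $x$ in $V_i$, and $x_{<i}=(x_1,\dots,x_{i-1})\in U_{i-1}$. Let
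\[
H_i=\{x:x_1=\dots=x_i=0\},
\]
so that $H_0=\F_p^n$ and $V_i$ may be regarded as a subspace of $H_{i-1}$. Since $x_i$ is a function on $U_{i-1}$, it can be evaluated at $x_{<i}$, and we set
\[
\ell_i(x)=x_i(x_{<i})\in\F_p,\qquad c_i(x)=\cos\big(2\pi\ell_i(x)/p\big).
\]
As $V_i$ contains the constants, for uniformly random $x$,
\begin{equation}\label{eq:uniform}
\ell_i(x)\text{ is uniformly distributed in }\F_p\text{ conditional on any value of }x_{<i}.
\end{equation}
For positive weights $w_1,\dots,w_s$ with sum at most $1$, define $f:\F_p^n\to[0,1]$ by
\begin{equation}\label{eq:f}
f=\frac12+\frac12\sum_{j=1}^s w_jc_j.
\end{equation}

To each non-zero $v\in V_i$, where $1\le i\le s$, we attach the \emph{test function}
\[
T_v(x)=\begin{cases}e_p(\ell_i(x))&\text{if }v(x_{<i})\ne0,\\0&\text{otherwise.}\end{cases}
\]
It depends only on $x_1,\dots,x_i$, and $\|T_v\|^2\ge1/4$ by the choice of $V_i$.

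\begin{lemma}[Properties of test functions]\label{lem:test}
Let $v\in V_i$ be non-zero.
\begin{enumerate}[label=(\roman*)]
\item If a subspace $W$ contains some $y\in H_{i-1}$ with $y_i=v$, then $T_v$ has mean zero on every coset of $W$.
\item The mean $\E fT_v$ is real and at least $w_i\|T_v\|^2/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For every $x$ we have $T_v(x+\lambda y)=T_v(x)\,e_p(\lambda v(x_{<i}))$. This sums to zero over $\lambda\in\F_p$, because either $v(x_{<i})\ne0$ or $T_v(x)=0$.

(ii) By \eqref{eq:uniform}, $T_v$ is orthogonal to every function of $x_{<i}$, including the constants and each $c_j$ with $j<i$. Likewise $c_j$ is orthogonal to every function of $x_{<j}$, including $T_v$ when $j>i$. Only the term $j=i$ of \eqref{eq:f} remains, and
\[
\E fT_v=\frac{w_i}2\,\|T_v\|^2\;\E_{a\in\F_p}\cos(2\pi a/p)\,e_p(a).
\]
The last average equals $1$ if $p=2$, and $1/2$ otherwise.
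\end{proof}

The first consequence is our version of \cite[Lemma 2.2]{HLMS} and \cite[Proposition 2.3]{Gl}. As in those proofs, we look at the first component on which $W$ does not vanish.

\begin{prop}\label{prop:regular}
Let $1\le i\le s$. If $\cP(W)$ is $\eta$-regular for $f$ and $w_1,\dots,w_i>32\eta$, then $W\leqslant H_i$.
\end{prop}

\begin{proof}
Otherwise there is a $j\le i$ such that $W\leqslant H_{j-1}$ and some $y\in W$ has $v=y_j\ne0$. On a given coset of $W$, the vector $x_{<j}$ takes a single value $u$, so $T_v$ either vanishes there or agrees with the character $x\mapsto e_p(x_j(u))$. It also has mean zero there, by Lemma \ref{lem:test}(i). The mean of $fT_v$ on the coset therefore has modulus at most $\eta$ if $f$ is $\eta$-uniform on it, and at most $1$ in any case. Averaging over cosets and using Lemma \ref{lem:test}(ii) gives $w_j/16\le\E fT_v\le2\eta$, a contradiction.
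\end{proof}

\section{Proof of Theorem A}\label{sec:proof}

The second consequence of Lemma \ref{lem:test} is all that we need to know about energy.

\begin{prop}\label{prop:energy}
Let $1\le i\le s$. If $W_2\leqslant W_1\cap H_i$ and $\codim W_1<\dim V_i$, then $\cE(W_2)-\cE(W_1)\ge w_i^2/64$.
\end{prop}

\begin{proof}
By counting dimensions, there is a non-zero $v\in W_1\cap V_i$. The function $T_v$ is constant on the cosets of $W_2$, since $W_2\leqslant H_i$. It has mean zero on the cosets of $W_1$, by Lemma \ref{lem:test}(i) with $y=v$. Hence Lemma \ref{lem:test}(ii) and the Cauchy--Schwarz inequality give
\[
\frac{w_i}4\|T_v\|^2\le\E fT_v=\E(f_{W_2}-f_{W_1})T_v\le\|f_{W_2}-f_{W_1}\|\,\|T_v\|.
\]
As $\|T_v\|\ge1/2$, we get $\|f_{W_2}-f_{W_1}\|\ge w_i/8$. Finally, $W_2\leqslant W_1$ implies that $\|f_{W_2}-f_{W_1}\|^2=\cE(W_2)-\cE(W_1)$, by Pythagoras' theorem.
\end{proof}

It remains to choose the weights. The next theorem contains \cite[Theorem 3.6]{Gl}, in which $16$, $20$ and $320$ are replaced by $8p$, $10p$ and $80p^2$, and $F(t)$ by $F(t-1)$.

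\begin{theorem}[Lower bound for general $\epsilon$]\label{thm:general}
Let $0<\delta\le1/400$ and $t=\lfloor\delta^{-1/2}/20\rfloor$. Let $\epsilon:\mathbb{N}\to(0,1)$ be non-increasing with $\epsilon(0)\le\sqrt\delta/320$. Define $F(0)=0$ and, for $k\ge1$,
\[
h_k=\left\lfloor\frac{\sqrt\delta}{16\,\epsilon(F(k-1))}\right\rfloor,\qquad F(k)=\twr(h_k).
\]
For every prime $p$ and all large $n$, there is a function $f:\F_p^n\to[0,1]$ for which every $(\delta,\epsilon)$-strong pair has $\codim W_1\ge F(t)$.
\end{theorem}

\begin{proof}
Note that every $h_k$ is at least $20$. Let the sequence $w_1,\dots,w_s$ consist of $t$ consecutive stages, the $k$th of which is
\[
\underbrace{5\sqrt\delta/h_k,\ \dots,\ 5\sqrt\delta/h_k}_{2h_k\text{ terms}},\ \ 10\sqrt\delta.
\]
The weights sum to $20t\sqrt\delta\le1$, so we may define $f$ by \eqref{eq:f}.

Suppose that $W_2\leqslant W_1$ is a $(\delta,\epsilon)$-strong pair with $C=\codim W_1<F(t)$. Let $k\ge1$ be least such that $C<F(k)$, and let $i$ be the last index of stage $k$. For $1\le j\le k$ we have $F(j-1)\le C$, so each weight in stage $j$ is at least
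\[
5\sqrt\delta/h_j\ge80\,\epsilon(F(j-1))\ge80\,\epsilon(C).
\]
Thus $W_2\leqslant H_i$ by Proposition \ref{prop:regular}. Also $i>2h_k\ge h_k+4$, so \eqref{eq:growth} gives $\dim V_i\ge F(k)>C$. Proposition \ref{prop:energy} now yields $\cE(W_2)-\cE(W_1)\ge100\delta/64>\delta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
A strong pair remains strong when $\epsilon$ is increased, so we may assume that $\epsilon(d)=\sqrt\delta/(320(d+1))$. Then $F(k)=\twr(20F(k-1)+20)$, and by induction $F(k)>\wwz(k)$ for all $k\ge1$. Now apply Theorem \ref{thm:general}.
\end{proof}

\section{Height of the wowzer}\label{sec:height}

The number of stages was limited only by the condition $\sum w_j\le1$, which keeps $f$ in $[0,1]$. But the partial sums of \eqref{eq:f} form a martingale, whose typical size is governed by $\sum w_j^2$. Fox and Lov\'asz \cite{FL} exploited this for graphs by stopping a random walk when it reaches $0$ or $1$. We borrow their idea, shrinking the steps near the boundary instead.

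\begin{lemma}\label{lem:martingale}
If $w_1,\dots,w_s$ are positive and $\sum w_j^2\le1/32$, then there is a function $f:\F_p^n\to[0,1]$ satisfying Lemma \ref{lem:test}(ii) for all $i\le s$ and all non-zero $v\in V_i$.
\end{lemma}

\begin{proof}
Put $m_0=0$ and $m_j=m_{j-1}+2w_j(1-m_{j-1}^2)c_j$, and let $f=(1+m_s)/2$. Since $w_j\le1/4$ and $|m|+(1-m^2)/2\le1$ for all real $m$, induction gives $|m_j|\le1$. So $f$ takes values in $[0,1]$. The increments $m_j-m_{j-1}$ are orthogonal by \eqref{eq:uniform}, whence $\|m_j\|^2\le4\sum_k w_k^2\le1/8$ for every $j$.

Now $f$ has the form \eqref{eq:f} with $w_j$ replaced by $2w_j(1-m_{j-1}^2)$, a non-negative function of $x_{<j}$. The terms with $j\ne i$ are therefore still orthogonal to $T_v$, for the same reasons as before. Conditioning on $x_{<i}$ in the remaining term gives
\[
\E fT_v\ge\frac{w_i}2\,\E(1-m_{i-1}^2)|T_v|^2\ge\frac{w_i}2\Big(\|T_v\|^2-\frac18\Big)\ge\frac{w_i}4\|T_v\|^2.\qedhere
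\]
\end{proof}

\begin{proof}[Proof of Theorem A$'$]
Propositions \ref{prop:regular} and \ref{prop:energy} use only that $f$ takes values in $[0,1]$ and satisfies Lemma \ref{lem:test}(ii). In the proof of Theorem \ref{thm:general}, the squares of the weights in stage $k$ sum to $50\delta/h_k+100\delta\le125\delta$. We may thus use $t=\lfloor\delta^{-1}/4000\rfloor$ stages and take $f$ from Lemma \ref{lem:martingale}. The rest of that proof, and the deduction of Theorem A from it, are unchanged.
\end{proof}

\end{document}
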